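\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\underline{\it #1}:}

\begin{document}

\title{Almost sure growth without the branching property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kyprianou, Palau and Ren showed that a supercritical continuous-state branching process with finitely many types, discounted by its lead eigenvalue, converges almost surely to a multiple of the lead eigenvector. We prove such a law on a general type space, for populations with neither the branching nor the Markov property, assuming only ergodicity of the spine. We also determine how much noise the law tolerates. The quadratic variation must be integrable against a weight, which is $\log t$ for an arbitrary ergodic spine, $\log\log t$ under polynomial mixing, $\log^*t$ under exponential mixing and $1$ under uniform mixing. Each weight is optimal. In particular, the strong law holds for every positively correlated noise if and only if the spine is uniformly mixing. As an application we obtain a Kesten--Stigum theorem for interacting, density-dependent populations under an $x\log x$ condition.
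\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a space of types, equipped with a countably generated $\sigma$-field. All functions on $E$ are measurable. We write $\|f\|$ for the supremum norm of a function, and $\|\mu\|=\sup_{\|f\|\le1}|\mu(f)|$ for the norm of a signed measure. Let $(M_t,t\ge0)$ be a semigroup of non-negative kernels on $E$, describing mean growth. Suppose that $M_t\phi=\e^{\lambda t}\phi$ for some $\lambda\in\mathbb R$ and $\phi:E\to(0,\infty)$. The Markov semigroup
$$P_tf=\e^{-\lambda t}\phi^{-1}M_t(\phi f),\qquad t\ge0,$$
is that of the \emph{spine}. Our standing assumption is that it is ergodic: it has an invariant probability measure $\pi$ such that
\begin{equation}\label{erg}
d_t(x):=\|P_t(x,\cdot)-\pi\|\longrightarrow0\qquad\text{as }t\to\infty,\text{ for every }x\in E.
\end{equation}
For an irreducible chain on a countable set, this is just positive recurrence. The left eigenmeasure of $M$ is $\widehat\phi=\phi^{-1}\pi$.

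Let $(X_t,t\ge0)$ be an adapted measure-valued process on a filtered probability space satisfying the usual conditions, with $X_0$ deterministic. Put
$$Y_t(f)=\e^{-\lambda t}X_t(\phi f),\qquad W_t=Y_t(1),$$
and assume that $W$ is finite and c\`adl\`ag. We call $X$ a \emph{population} with spine $P$ if, for all $T>0$, bounded $f$ and $t\le T$, almost surely
\begin{equation}\label{rep}
Y_t(P_{T-t}f)=Y_0(P_Tf)+N^{T,f}_t+V^{T,f}_t,\qquad |\ud V^{T,f}|\le\|f\|\,\ud B.
\end{equation}
Here $N^{T,f}$ is a local martingale on $[0,T]$ and $V^{T,f}$ is an adapted process of finite variation. Both are linear in $f$, up to indistinguishability. The adapted increasing process $B$ does not depend on $(T,f)$. All three are c\`adl\`ag and vanish at $0$. Thus $N$ is the noise, and $B$ bounds any departure from linear drift, such as competition or immigration.

The population is \emph{positively correlated} if $B$ is continuous and
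\begin{equation}\label{pos}
[N^{T,f},N^{T,g}]\text{ is non-decreasing whenever }f,g\ge0.
\end{equation}

\begin{remark}
For a multi-type continuous-state branching process, \eqref{rep} with $B=0$ is the variation of constants formula of \cite[Section 1]{KPR}. Condition \eqref{pos} holds because the driving Brownian motions are independent and the jumps are non-negative vectors. Both properties remain true if the diffusion coefficients and jump intensities are replaced by arbitrary predictable ones, provided the integrals exist and the solution stays non-negative. On a general type space, \eqref{rep} is the stochastic integral representation used for superprocesses in \cite{LRS,PY}. Any model with such a representation satisfies \eqref{pos} when its continuous noise has a non-negative covariance measure and each jump is a measure of one sign. Branching rates may therefore be catalytic, or depend on the whole past of the population.
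\end{remark}

We say that the \emph{strong law holds} on an event $\Omega'$ if, almost surely on $\Omega'$, $W_t$ has a finite limit $W_\infty$ and the following two statements hold.
\begin{itemize}
\item For each bounded $f$ and $\delta>0$, $Y_{n\delta}(f)\to W_\infty\pi(f)$ a.s.\ on $\Omega'$.
\item If moreover $\|P_uf-f\|\to0$ as $u\downarrow0$ and $t\mapsto Y_t(f)$ is right-continuous, then $Y_t(f)\to W_\infty\pi(f)$ a.s.\ on $\Omega'$, as $t\to\infty$ through real values.
\end{itemize}
In the original variables this reads $\e^{-\lambda t}X_t\to W_\infty\widehat\phi$. For a Feller spine and weakly right-continuous $Y$, it gives almost sure weak convergence of $Y_t$.

The prototype is the theorem of Kesten and Stigum \cite{KS}. Its continuous-state version with finitely many types is \cite[Theorem 1.4]{KPR}. With infinitely many types, strong laws were obtained under uniform convergence of the mean semigroup by Asmussen and Hering \cite{AH}, Liu, Ren and Song \cite{LRS} and Palau and Yang \cite{PY}, and through a skeleton decomposition in \cite{EKW}. Bansaye, Berah and Cloez \cite{BBC} replaced uniformity by a Lyapunov function and a rate of convergence. Andr\'e and Duchamps \cite{AD} treated positive recurrent Galton--Watson processes with countably many types, obtaining almost sure convergence under additional variance or entropy conditions. All of these works concern processes with the branching property. Malthusian growth of dependent populations was studied by Klebaner \cite{Kl} for finitely many types under second moment conditions, and by Jagers \cite{Ja} and Jagers and Klebaner \cite{JK} for general and age-dependent processes.

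We ask what the strong law requires once independence is dropped altogether. The answer depends on the mixing rate $\beta(t)=\pi(d_t)$. Let $\log^*t$ be the number of times that the logarithm must be applied to $t$ to obtain a number at most $1$. The \emph{weight} $\kappa$ may be taken from any line of the following table whose assumption holds.
$$
\begin{array}{lll}
&\text{assumption in addition to \eqref{erg}}&\kappa(t)\\[2pt]\hline\\[-8pt]
\text{(a)}&\text{none}&\log(\e+t)\\[2pt]
\text{(b)}&\beta(t)=O(t^{-\alpha})\text{ for some }\alpha>0&\log\log(\e^{\e}+t)\\[2pt]
\text{(c)}&\beta(t)=O(\exp(-t^{\alpha}))\text{ for some }\alpha>0\qquad&1+\log^*t\\[2pt]
\text{(d)}&\|d_t\|_{L^\infty(\pi)}\to0\text{ (uniform mixing)}&1
\end{array}
$$
Our first result makes no assumption on the sign of the correlations.

\begin{theorem}\label{main}
Let $X$ be a population whose martingales $N^{T,f}$ are locally square integrable, with $\ud\langle N^{T,f}\rangle\le\|f\|^2\ud A$ for a single predictable increasing process $A$.
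\begin{enumerate}
\item On $\{A_\infty+B_\infty<\infty\}$, $W_t$ converges a.s.\ to a finite limit $W_\infty$. On this event, for bounded $f$, $Y_t(f)\to W_\infty\pi(f)$ in probability, and for all $\delta,\varepsilon>0$,
$$\sum_{n\ge1}\frac1n\Ind_{\{|Y_{n\delta}(f)-W_\infty\pi(f)|>\varepsilon\}}<\infty\qquad\text{a.s.}$$
\item The strong law holds on $\{\int_0^\infty\kappa\,\ud A+B_\infty<\infty\}$.
\end{enumerate}
\end{theorem}

For positively correlated populations no moment assumption is needed, and the criterion involves only the path of $W$. Denote by $W^c$ its continuous martingale part.

\begin{theorem}\label{positive}
Let $X$ be positively correlated. The conclusions of Theorem \ref{main}(1) hold on $\{B_\infty<\infty\}$. The strong law holds on $\{\Lambda_\infty+B_\infty<\infty\}$, where
$$\Lambda_t=\int_0^t\kappa(s)\,\ud\langle W^c\rangle_s+\sum_{0<s\le t}\min\big(|\Delta W_s|,\kappa(s)|\Delta W_s|^2\big).$$
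In case {\rm(d)}, the strong law holds on all of $\{B_\infty<\infty\}$.
\end{theorem}

Next we show that the weights are the right ones. Call a non-decreasing function $a:[0,\infty)\to[0,\infty)$ \emph{insufficient} for a spine if there is a positively correlated population with that spine such that
\begin{itemize}
\item $B=0$, $W$ is continuous with values in $[1/2,2]$, and $\E\int_0^\infty a\,\ud[W]<\infty$;
\item for some bounded $f$, with probability at least $1/2$, the sequence $Y_n(f)$ does not converge to $W_\infty\pi(f)$.
\end{itemize}

\begin{theorem}\label{sharp}
The following assertions hold.
\begin{enumerate}
\item The constant $1$ is insufficient if and only if {\rm(d)} fails.
\item If $t^{-\alpha'}\le\beta(t)\le t^{-\alpha}$ for some $\alpha,\alpha'>0$ and all large $t$, then every $a(t)=o(\log\log t)$ is insufficient.
\item If {\rm(c)} holds and $\pi(d_t>1/2)\ge\exp(-\e^{Ct})$ for some $C$ and all large $t$, then every $a(t)=o(\log^*t)$ is insufficient.
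\item Every $a(t)=o(\log t)$ is insufficient for some reversible ergodic spine with countably many states and bounded jump rates.
\end{enumerate}
\end{theorem}

Part (3) applies, for example, to the Ornstein--Uhlenbeck process with drift $-x$. There $\beta$ decays exponentially and $\{d_t>1/2\}\supset[C\e^t,\infty)$. So even a spectral gap leaves an unbounded weight, namely $\log^*t$. By part (1), uniform mixing is exactly the condition under which the strong law follows from positivity alone. The examples are not branching processes, since their noise depends on the past.

Finally, a condition of $x\log x$ type verifies the criterion for every ergodic spine and identifies the event on which the limit is positive. Put $Z_t=X_t(\phi)=\e^{\lambda t}W_t$.

\begin{theorem}\label{xlogx}
Let $\lambda>0$ and let $X$ be positively correlated. Suppose that $\ud\langle Z^c\rangle_t=c_t\ud t$ and that the jump measure of $Z$ has compensator $n_t(\ud y)\ud t$. Assume that there is a non-increasing $\epsilon:[1,\infty)\to[0,\infty)$, with $\int_1^\infty\epsilon(z)\ud z/z<\infty$, such that
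\begin{equation}\label{dom}
\frac{c_t}z+\int\min\Big(|y|,\frac{y^2}z\Big)n_t(\ud y)\le Z_t\,\epsilon(z)\quad\text{for all }z\ge1,
\end{equation}
and $\ud B_t\le W_t\,\epsilon(Z_t)\ud t$ whenever $Z_t\ge1$. Then the strong law holds almost surely, and
$$\{W_\infty>0\}=\Big\{\sup_{t\ge0}Z_t=\infty\Big\}\qquad\text{a.s.}$$
\end{theorem}

For the process of \cite{KPR}, with jump measures $\mu_i$, one can take
$$\epsilon(z)=\frac Cz+C\sum_i\int\min\big(|y|,|y|^2/z\big)\mu_i(\ud y).$$
The integral test on $\epsilon$ is then precisely their $x\log x$ condition.

\begin{remark}
Splitting the noise into small and large jumps, and treating lattice times first, follows \cite{AH,LRS,KPR}. We also use Nummelin's minorisation \cite{Nu}, the almost supermartingale argument of \cite{RS}, and Burkholder's notion of differential subordination \cite{Bu}. The weight $\kappa$ plays the part of a Weyl multiplier in the Rademacher--Menshov theorem. The nested bets of Section \ref{secsharp} are inspired by the binary search which shows that thresholds fail the sequential uniform law of large numbers; see \cite{RST}. A related failure, that of the maximal inequality for stochastic convolutions, was found by Veraar and van Winden \cite{VW}.
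\end{remark}

Section \ref{secspine} contains the estimates on the spine. Theorem \ref{main} is proved in Section \ref{secmain}, Theorems \ref{positive} and \ref{xlogx} in Section \ref{secpos}, and Theorem \ref{sharp} in Section \ref{secsharp}. The letter $C$ denotes finite constants which may change from line to line.

\section{Regeneration of the spine}\label{secspine}

By \eqref{erg} and dominated convergence, $\|\mu P_t-\mu(1)\pi\|$ decreases to $0$ for every finite measure $\mu$. In particular $P_1$ is irreducible, with maximal irreducibility measure $\pi$. The minorisation theorem for irreducible kernels on countably generated spaces \cite[Theorem 2.1]{Nu} provides an integer $t_0\ge1$, a probability measure $\nu$ and a function $s:E\to[0,1]$ such that
$$P_{t_0}(x,\cdot)\ge s(x)\nu,\qquad\pi(s)>0.$$
Every weight satisfies $\kappa(2t)\le C\kappa(t)$, so we may and do take $t_0$ as the unit of time. Write $P=P_1$ and
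$$Q=P-s\otimes\nu,\qquad g_j=Q^j1,\qquad r_j=\nu(g_j),\qquad j\ge0.$$
Then $g_j(x)$ is the probability that the spine started at $x$ does not regenerate in $j$ steps. Both $g_j$ and $r_j$ are non-increasing in $j$, and
\begin{equation}\label{Pg}
Pg_j=g_{j+1}+r_js.
\end{equation}

\begin{lemma}\label{regen}
We have $g_j\downarrow0$ pointwise, and $\pi(s)\sum_{l\ge j}r_l=\pi(g_j)$. For every finite measure $\mu$, integer $j\ge0$ and real $u\ge j$,
\begin{equation}\label{couple}
\|\mu P_u-\mu(1)\pi\|\le2\mu(g_j)+\mu(1)\|\nu P_{u-j}-\pi\|.
\end{equation}
\end{lemma}

\begin{proof}
Integrating \eqref{Pg} gives $\pi(g_j)-\pi(g_{j+1})=\pi(s)r_j$, so $\sum r_j<\infty$. The limit $g_\infty$ therefore satisfies $\nu(g_\infty)=0$ and $Pg_\infty=g_\infty$. By \eqref{erg} it is constant, hence zero. For \eqref{couple}, use
$$P^j=Q^j+\sum_{l<j}(Q^ls)\otimes\nu P^{j-1-l},\qquad\sum_{l<j}Q^ls=1-g_j,$$
and compose with $P_{u-j}$.
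\end{proof}

The weight $\kappa$ counts the scales of the next lemma.

\begin{lemma}\label{scales}
In cases {\rm(a)}, {\rm(b)} and {\rm(c)} there are integers $1\le j_0<j_1<\cdots$ such that
\begin{equation}\label{ji}
\sum_{i\ge0}j_{i+1}r_{j_i}<\infty\qquad\text{and}\qquad\#\{i:j_i\le t\}\le C\kappa(t).
\end{equation}
\end{lemma}

\begin{proof}
In case (a) take $j_i=2^i$. The series converges because $(r_j)$ is monotone and summable.

For the other cases, recall that $g_1=1-s$, $Q\le P$ and $\pi Q^n\le\pi$. For $m\ge1$ this gives
$$\pi(g_{n+m})\le\pi Q^nP^{m-1}(1-s)\le(1-\pi(s))\pi(g_n)+\beta(m-1).$$
Iterating, $\pi(g_{m^2})\le(1-\pi(s))^m+\beta(m-1)/\pi(s)$. Also $nr_{2n}\le\pi(g_n)/\pi(s)$ by Lemma \ref{regen}. Hence there is $\gamma>0$ such that $r_n=O(n^{-1-2\gamma})$ in case (b), and $r_n=O(\exp(-n^{2\gamma}))$ in case (c). Take $j_0$ large, and $j_{i+1}=\lceil j_i^{1+\gamma}\rceil$ or $j_{i+1}=\lceil\exp(j_i^\gamma)\rceil$ respectively. The series converges in both cases. In case (b), $\log j_i$ grows geometrically. In case (c), $j_{i+2}\ge\exp(j_i)$ for large $i$. This proves the bound on the number of scales.
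\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

We begin by localising. Let $\Gamma=A$ for part (1), and $\Gamma=\int_0^\cdot\kappa\,\ud A$ for part (2). It suffices to fix $R<\infty$ and work on
$$\Omega_0=\{\Gamma_\infty\le R,\ B_\infty<\infty\}.$$
Let $\widetilde N^{T,f}$ and $\widetilde A$ be the integrals of the predictable process $\Ind_{\{\Gamma\le R\}}$ against $N^{T,f}$ and $A$. On $\Omega_0$ they agree with $N^{T,f}$ and $A$. Define a deterministic measure $\chi$ by $\chi(t,T]=\E[\widetilde A_T-\widetilde A_t]$. It is finite, and in part (2) we have $\int\kappa\,\ud\chi\le R$.

Put $D_{t,T}(f)=\widetilde N^{T,f}_T-\widetilde N^{T,f}_t$. For $\|f\|\le1$,
\begin{equation}\label{var}
\E[D_{t,T}(f)\mid\mathcal F_t]=0,\qquad\E[D_{t,T}(f)^2]\le\chi(t,T],
\end{equation}
and, by \eqref{rep},
\begin{equation}\label{inc}
|Y_T(f)-Y_t(P_{T-t}f)-D_{t,T}(f)|\le B_T-B_t\qquad\text{a.s.\ on }\Omega_0.
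\end{equation}
We abbreviate $D_k=D_{k-1,k}$. For any deterministic sequence with $\|f_k\|\le1$, the series $\sum_kD_k(f_k)$ is an $L^2$-bounded martingale, so it converges a.s. Taking $f_k=1$ shows that $W_n$ converges a.s.\ on $\Omega_0$. Call the limit $W_\infty$, and put $W^*=\sup_nW_n$.

\subsection{Convergence along lattice times}

The difficulty is to exclude that, at rare times, much of the mass sits on types which take long to regenerate. The first lemma does this for test functions that recede fast enough. It uses only the finiteness of $\chi$.

\begin{lemma}\label{vanish}
Let $f_n:E\to[0,1]$, defined for large $n$, satisfy $\pi(f_n)\to0$ and $Pf_{n+1}\le f_n+\varepsilon_n$, where $\varepsilon_n\ge0$ and $\sum\varepsilon_n<\infty$. Then $Y_n(f_n)\to0$ a.s.\ on $\Omega_0$.
\end{lemma}

\begin{proof}
By \eqref{inc},
$$Y_{n+1}(f_{n+1})\le Y_n(f_n)+\big\{W^*\varepsilon_n+D_{n+1}(f_{n+1})+B_{n+1}-B_n\big\}.$$
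The terms in braces form a convergent series. Subtracting its partial sums from $Y_n(f_n)$ leaves a non-increasing sequence which is bounded below. So $Y_n(f_n)$ has a limit $\zeta\ge0$ a.s.\ on $\Omega_0$.

For fixed $m$, ergodicity and $\pi(f_n)\to0$ give $Y_m(P_{n-m}f_n)\to0$. Apply \eqref{inc} between times $m$ and $n$, and then Fatou's lemma and \eqref{var}. We obtain
$$\P\big(\Omega_0\cap\{\zeta>\varepsilon+B_\infty-B_m\}\big)\le\liminf_{n\to\infty}\P\big(D_{m,n}(f_n)>\varepsilon\big)\le\varepsilon^{-2}\chi(m,\infty).$$
Letting $m\to\infty$ shows that $\zeta=0$.
\end{proof}

The next proposition replaces the receding function by a fixed one. It is the main step.

\begin{proposition}\label{tight}
In the setting of part {\rm(2)}, in cases {\rm(a)}, {\rm(b)} and {\rm(c)},
$$\lim_{j\to\infty}\limsup_{n\to\infty}Y_n(g_j)=0\qquad\text{a.s.\ on }\Omega_0.$$
\end{proposition}

\begin{proof}
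Suppose that non-negative integers $l_m,\dots,l_n$ satisfy $l_{k-1}\le l_k+1$. By \eqref{Pg}, $Pg_{l_k}\le g_{l_{k-1}}+r_{l_k}$. Summing \eqref{inc} over unit intervals, we get
\begin{equation}\label{path}
Y_n(g_{l_n})\le Y_m(g_{l_m})+W^*\sum_{m<k\le n}r_{l_k}+\sum_{m<k\le n}D_k(g_{l_k})+B_n-B_m.
\end{equation}
We shall choose the sequence $(l_k)$ so that, as $n$ ranges over a dyadic block, the noise terms are all built from increments of the same $O(\kappa(n))$ martingales.

\step{(i) Choice of the sequence}
Take $(j_i)$ from Lemma \ref{scales} and put $h_i=j_{i+1}-j_i$. Define the periodic sequences
$$\sigma_i(k)=j_i+\big((-k)\bmod h_i\big)\in\{j_i,\dots,j_{i+1}-1\}.$$
For $t\ge4j_0$ let $K(t)=\max\{i:4j_i\le t\}$. Fix $I\ge0$, let $p$ be so large that $K:=K(2^p)>I$, and let $n\in(2^p,2^{p+1}]$.

Set $n_I=n$. For $i=I,\dots,K-1$, let $m_i$ be the largest multiple of $h_i$ not exceeding $n_i$, and set $n_{i+1}=m_i-h_i$. Since $n_i-n_{i+1}\le2h_i$, we have $n-n_K\le2j_K\le2^{p-1}$, and so $n_K>2^{p-1}$. Define $l_{n_K}=j_K$ and
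$$l_k=\begin{cases}\sigma_i(k),&n_{i+1}<k\le m_i,\\ j_i,&m_i<k\le n_i.\end{cases}$$
Thus $(l_k)$ descends from $j_{i+1}$ to $j_i$ by unit steps, and then waits at $j_i$. In particular $l_{n_i}=j_i$ and $l_{k-1}\le l_k+1$. Moreover
\begin{equation}\label{inflow}
\sum_{n_K<k\le n}r_{l_k}\le2\sum_{i\ge I}j_{i+1}r_{j_i}.
\end{equation}

\step{(ii) The initial term}
Put $f_k=g_{j_{K(k/2)}}$ for $k\ge8j_0$. By \eqref{Pg}, $Pf_k\le f_{k-1}+r_{j_{K(k/2)}}$. These error terms are summable by \eqref{ji}, because $K(k/2)=i$ for at most $8j_{i+1}$ values of $k$. Hence Lemma \ref{vanish} applies. As $n_K/2\le2^p$, we have $g_{j_K}\le f_{n_K}$, and therefore
\begin{equation}\label{initial}
Y_{n_K}(g_{j_K})\le\sup_{k>2^{p-1}}Y_k(f_k)\xrightarrow[p\to\infty]{}0\qquad\text{a.s.\ on }\Omega_0.
\end{equation}

\step{(iii) The noise}
Consider the functions
$$u_i=g_{j_i}-g_{j_{i+1}},\qquad v_{i,k}=g_{\sigma_i(k)}-g_{j_{i+1}}.$$
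They do not depend on $n$, and they satisfy $0\le v_{i,k}\le u_i$ and $\sum_iu_i\le1$. For $n_{i+1}<k\le n_i$, write
$$g_{l_k}=(g_{l_k}-g_{j_{i+1}})+\sum_{i<i'<K}u_{i'}+g_{j_K}.$$
The first term is $v_{i,k}$ if $k\le m_i$, and $u_i$ otherwise. By linearity of $D_k$,
\begin{equation}\label{split}
\sum_{n_K<k\le n}D_k(g_{l_k})=\sum_{i=I}^{K-1}\bigg(\sum_{n_{i+1}<k\le m_i}D_k(v_{i,k})+\sum_{m_i<k\le n}D_k(u_i)\bigg)+\sum_{n_K<k\le n}D_k(g_{j_K}).
\end{equation}
For a deterministic sequence of functions $\psi=(\psi_k)$, let
$$O_p(\psi)=\max_{2^{p-1}\le m\le m'\le2^{p+1}}\Big|\sum_{m<k\le m'}D_k(\psi_k)\Big|.$$
For every $n\in(2^p,2^{p+1}]$, the absolute value of \eqref{split} is at most
$$\Xi_p:=O_p(g_{j_K})+\sum_{i<K}\big(O_p(u_i)+O_p(v_{i,\cdot})\big).$$
Doob's inequality gives $\E[O_p(\psi)^2]\le16\sum_{2^{p-1}<k\le2^{p+1}}\E[D_k(\psi_k)^2]$. For any signs $\theta_i=\pm1$ we have $\|\sum_i\theta_iu_i\|\le1$. Averaging \eqref{var} over all choices of signs,
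$$\sum_{i<K}\E[D_k(u_i)^2]=2^{-K}\sum_{\theta}\E\Big[D_k\Big(\sum_{i<K}\theta_iu_i\Big)^2\Big]\le\chi(k-1,k].$$
The same bound holds with $v_{i,k}$ in place of $u_i$. By the Cauchy--Schwarz inequality and \eqref{ji},
$$\E[\Xi_p^2]\le48(2K+1)\,\chi(2^{p-1},2^{p+1}]\le C\int_{(2^{p-1},2^{p+1}]}\kappa\,\ud\chi.$$
This is summable in $p$, so $\Xi_p\to0$ a.s.

\medskip
Inserting this, \eqref{inflow} and \eqref{initial} into \eqref{path} with $m=n_K$, we find that
$$\limsup_{n\to\infty}Y_n(g_{j_I})\le2W^*\sum_{i\ge I}j_{i+1}r_{j_i}\qquad\text{a.s.\ on }\Omega_0.$$
It remains to let $I\to\infty$.
\end{proof}

\begin{proposition}\label{lattice}
In the setting of part {\rm(2)}, for bounded $f$ and $\delta>0$, $Y_{n\delta}(f)\to W_\infty\pi(f)$ a.s.\ on $\Omega_0$.
\end{proposition}

\begin{proof}
We first claim that
\begin{equation}\label{AE}
\lim_{u\to\infty}\limsup_{m\to\infty}\|Y_mP_u-W_m\pi\|=0\qquad\text{a.s.\ on }\Omega_0.
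\end{equation}
In cases (a)--(c) this follows from \eqref{couple} and Proposition \ref{tight}. In case (d), given $\varepsilon>0$, choose $u$ such that $F=\{d_u>\varepsilon\}$ is $\pi$-null. The function $h=\min(1,\sum_{k\ge0}P^k\Ind_F)$ satisfies $h\ge\Ind_F$, $Ph\le h$ and $\pi(h)=0$. Lemma \ref{vanish} gives $Y_m(h)\to0$. Since $\|Y_mP_u-W_m\pi\|\le\varepsilon W_m+2Y_m(h)$, the claim follows in this case too.

Now let $\|f\|\le1$, fix an integer $u$, and put $m=\lfloor n\delta\rfloor-u$. By \eqref{inc},
$$|Y_{n\delta}(f)-W_m\pi(f)|\le\|Y_mP_u-W_m\pi\|+|D_{m,n\delta}(f)|+B_\infty-B_m.$$
As $n$ varies, the intervals $(m,n\delta]$ have bounded overlap. Thus $\sum_n\E[D_{m,n\delta}(f)^2]<\infty$, and $D_{m,n\delta}(f)\to0$ a.s. Let $n\to\infty$ and then $u\to\infty$.
\end{proof}

We turn to the assertions on $Y_t(f)$ in part (1). Lemma \ref{vanish} applies to $f_m=g_{\lfloor m/2\rfloor}$, since $\sum r_j<\infty$. By \eqref{couple}, $\|Y_mP_m-W_m\pi\|\to0$ a.s.\ on $\Omega_0$. With $m=\lfloor t/2\rfloor$ and $\|f\|\le1$, inequality \eqref{inc} gives
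$$|Y_t(f)-W_\infty\pi(f)|\le|D_{m,t}(f)|+\eta_m,$$
where $\eta_m\to0$ a.s.\ on $\Omega_0$. Convergence in probability follows from \eqref{var}. A point $x$ lies in $(\lfloor n\delta/2\rfloor,n\delta]$ only if $x\le n\delta\le2x+2$, and the sum of $1/n$ over these $n$ is bounded uniformly in $x$. Therefore
$$\sum_{n\ge1}\frac1n\E\big[D_{\lfloor n\delta/2\rfloor,n\delta}(f)^2\big]\le C\chi(0,\infty)<\infty,$$
which proves the convergence of the series in part (1).

\subsection{Passage to continuous time}

Let $\|f\|\le1$, suppose that $t\mapsto Y_t(f)$ is right-continuous, and put $\omega(\delta)=\sup_{u\le\delta}\|P_uf-f\|$. Apply \eqref{inc} at the rational points of $J_n=[(n-1)\delta,n\delta)$. By right-continuity, a.s.\ on $\Omega_0$,
$$\sup_{t\in J_n}|Y_t(f)-Y_{n\delta}(f)|\le\omega(\delta)\sup_{t\in J_n}W_t+\sup_{t\in J_n}|D_{t,n\delta}(f)|+B_{n\delta}-B_{(n-1)\delta}.$$
By Doob's inequality, the second term on the right has second moment at most $16\chi((n-1)\delta,n\delta]$. It therefore tends to $0$ a.s.

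Taking $f=1$ and $\delta=1$ gives $W_t\to W_\infty$, which completes part (1). In part (2), Proposition \ref{lattice} now yields
$$\limsup_{t\to\infty}|Y_t(f)-W_\infty\pi(f)|\le\omega(\delta)W_\infty\qquad\text{a.s.\ on }\Omega_0.$$
Letting $\delta\downarrow0$ along a sequence finishes the proof.\hfill$\square$

\section{Positively correlated noise}\label{secpos}

We use standard properties of compensators and predictable projections, for which we refer to \cite[Chapter I]{JS}. The compensator of a process $H$ of locally integrable variation is written $H^p$.

\subsection{Proof of Theorem \ref{positive}}

By \eqref{rep} with $f=1$, we have $W=W_0+N+V$, where $N$ is a local martingale and $V$ is continuous with $|\ud V|\le\ud B$. If $\|f\|\le1$, then on $[0,T]$ the process
$$[W]-[N^{T,f}]=[N^{T,1+f},N^{T,1-f}]$$
is non-decreasing by \eqref{pos}. Separating its continuous and jump parts gives, for all bounded $f$,
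\begin{equation}\label{sub}
\ud\langle(N^{T,f})^c\rangle\le\|f\|^2\ud\langle W^c\rangle,\qquad|\Delta N^{T,f}|\le\|f\|\,|\Delta W|.
\end{equation}

\step{(i) Bounds on $W$ and $\Lambda$}
Fix $R>W_0$, and let $U$ be the process $W_0+R+N$ stopped when $B$ first exceeds $R$. Up to that time $U\ge W$, so $U$ is a non-negative local martingale. In particular its paths are bounded. It\^o's formula for $\e^{-U}$, with localisation, gives
$$\E\bigg[\frac12\int_0^\infty\e^{-U_t}\ud\langle U^c\rangle_t+\sum_{t>0}\e^{-U_{t-}}\big(\e^{-\Delta U_t}-1+\Delta U_t\big)\bigg]\le1.$$
Together with the boundedness of the paths, this shows that $[U]_\infty<\infty$. As $R$ is arbitrary,
\begin{equation}\label{QV}
\sup_tW_t+[W]_\infty<\infty\qquad\text{a.s.\ on }\{B_\infty<\infty\}.
\end{equation}

Let $\tau=\inf\{t:W_t+B_t+\Lambda_t>R\}$. Optional stopping for $U$ gives $\E[W_\tau;\tau<\infty]\le W_0+R$. Since $\Delta\Lambda_\tau\le|\Delta W_\tau|\le W_\tau+R$, it follows that $\E[\Lambda_\tau]\le W_0+3R$. Hence $\Lambda$ is locally integrable, and $\E[\Lambda^p_\tau]<\infty$. By \eqref{QV}, a.s.\ on $\{\Lambda_\infty+B_\infty<\infty\}$ we have $\tau=\infty$ for large $R$. So $\Lambda^p_\infty<\infty$ a.s.\ on that event.

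\step{(ii) Removal of the large jumps}
Put
$$J^{T,f}_t=\sum_{u\le t}\Delta N^{T,f}_u\Ind_{\{\kappa(u)|\Delta W_u|>1\}},\qquad\overline N^{T,f}=N^{T,f}-J^{T,f}+(J^{T,f})^p.$$
The truncation does not depend on $f$, so these processes are linear in $f$. By \eqref{sub}, $|\ud J^{T,f}|\le\|f\|\ud\Lambda$, and hence $|\ud(J^{T,f})^p|\le\|f\|\ud\Lambda^p$.

The jump of $\overline N^{T,f}$ at time $u$ is the bounded variable $H_u=\Delta N^{T,f}_u\Ind_{\{\kappa(u)|\Delta W_u|\le1\}}$ minus its predictable projection. Centring does not increase a conditional second moment. Thus, by \eqref{sub},
$$\ud\langle\overline N^{T,f}\rangle\le\ud\langle(N^{T,f})^c\rangle+\ud\Big(\sum_{u\le\cdot}H_u^2\Big)^p\le\|f\|^2\kappa^{-1}\ud\Lambda^p.$$
Theorem \ref{main} therefore applies with $\overline N$ in place of $N$, with $B+\Lambda+\Lambda^p$ in place of $B$, and with $\ud A=\kappa^{-1}\ud\Lambda^p$. By (i), it gives the strong law on $\{\Lambda_\infty+B_\infty<\infty\}$.

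The same reduction can be made with $\kappa$ replaced by $1$, for any spine. In that case $\Lambda_\infty\le[W]_\infty$, so \eqref{QV} yields the two remaining assertions.\hfill$\square$

\subsection{Proof of Theorem \ref{xlogx}}

On $\{\sup_tZ_t<\infty\}$ we have $W_t\to0$, and there is nothing more to prove. For $z\ge2$, let $\sigma=\inf\{t:Z_t\ge z\}$. On $\{\sigma<\infty\}$ define, for $t\ge\sigma$,
$$U_t=W_t/W_\sigma,\qquad z_t=Z_\sigma\e^{\lambda(t-\sigma)},\qquad\rho=\inf\{t\ge\sigma:|U_t-1|\ge1/2\}.$$
Then $Z_t=z_tU_t$. For $t\in[\sigma,\rho)$ we have $U_t\le2$ and $Z_t\ge z_t/2\ge1$, so the drift of $U$ is bounded in absolute value by $2\epsilon(z_t/2)$. By \eqref{dom}, the compensator of $\langle U^c\rangle+\sum\min(|\Delta U|,|\Delta U|^2)$ has density
$$\frac1{z_t}\bigg(\frac{c_t}{z_t}+\int\min\Big(|y|,\frac{y^2}{z_t}\Big)n_t(\ud y)\bigg)\le U_t\epsilon(z_t)\le2\epsilon(z_t/2)$$
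on the same interval. Furthermore,
$$\int_\sigma^\infty2\epsilon(z_t/2)\ud t\le\eta(z):=\frac2\lambda\int_{z/2}^\infty\epsilon(x)\frac{\ud x}x.$$
Split the jumps of $U$ at absolute size $1$. The martingale part of $U$ on $[\sigma,\rho]$ is then the sum of a martingale with second moment at most $\eta(z)$ and one with expected total variation at most $2\eta(z)$. If $\eta(z)\le1/4$ and $\rho<\infty$, one of the two reaches $1/8$ in absolute value. By the inequalities of Doob and Markov,
$$\P(\sigma<\infty,\ \rho<\infty)\le64\eta(z)+16\eta(z)\xrightarrow[z\to\infty]{}0.$$

Consequently, a.s.\ on $\{\sup_tZ_t=\infty\}$, there is an integer $z$ for which $\rho=\infty$. Then $W_t$ eventually stays between two positive constants, and the drift bound gives $B_\infty<\infty$. Take $\kappa(t)=\log(\e+t)$. By \eqref{dom}, for large $t$ the density of $\Lambda^p$ is at most
$$W_t\,\epsilon\big(\e^{\lambda t}/\kappa(t)\big)\le W_t\,\epsilon(\e^{\lambda t/2}),$$
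which is integrable. An increasing process is a.s.\ finite at infinity on the event that its compensator is. So $\Lambda_\infty<\infty$, and Theorem \ref{positive} gives the strong law on $\{\sup_tZ_t=\infty\}$, with $W_\infty>0$.\hfill$\square$

\section{Proof of Theorem \ref{sharp}}\label{secsharp}

We construct $Y$, and $X_t=\e^{\lambda t}\phi^{-1}Y_t$ is then the required population. The noise consists of small fair bets on mass that is far from equilibrium. After a loss we try again at the same distance. After a win we move to a smaller distance, where the next win comes before the first prize has had time to return. Prizes thus accumulate while $W$ hardly moves.

\subsection{A betting scheme}

A \emph{bet} at an integer time $n$, with prize $w>0$, is specified by an $\mathcal F_n$-measurable measure $\varrho\le Y_n$, the \emph{stake}, of mass $b\le w$. If $b=0$, nothing happens and the bet counts as lost. Otherwise, run an independent Brownian motion from $b$ until it leaves $(0,w)$, and compress its time axis $[0,\infty]$ onto $[n,n+1]$. This gives a continuous martingale $\zeta$ with $\zeta_n=b$ and $\zeta_{n+1}\in\{0,w\}$. Set
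$$Y_t=\big(Y_n-\varrho+\zeta_t\varrho/b\big)P_{t-n},\qquad n\le t\le n+1.$$
The bet is \emph{won} if $\zeta_{n+1}=w$, which has conditional probability $b/w$. In the absence of a bet, $Y_t=Y_nP_{t-n}$.

Any sequence of bets, with at most one at each integer time, defines a population with $B=0$. Indeed, during the bet above,
$$\ud N^{T,f}_t=b^{-1}\varrho(P_{T-n}f)\,\ud\zeta_t,$$
and this formula also verifies \eqref{pos}. At integer times we have $Y_{n+1}=Y_n^+P_1$, where $Y_n^+$ is $Y_n$ with the stake removed and, after a win, the measure $w\varrho/b$ added.

A \emph{campaign} is a finite sequence of bets with a common prize $w$, at consecutive integer times, stopped at the first win. The stakes are determined at its start, and their masses add up to a number in $[w/2,w]$. A campaign produces a win with conditional probability at least $1-\e^{-1/2}>1/3$. While it lasts, $W$ stays within $w$ of its starting value.

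Put $c=1/16$ and let $W_0=1$. \emph{Round} $m\ge1$ consists of $k_m\ge2^m$ campaigns with prize $w_m=c/k_m$, each starting as soon as the previous one ends. It starts at a deterministic integer time $S_m$ and is over by a deterministic time $T_m\le S_{m+1}$. It is played only if $W_{S_1},\dots,W_{S_m}\in[3/4,5/4]$.

\begin{lemma}\label{scheme}
In such a scheme, $W$ is continuous with values in $[1/2,2]$, and for non-decreasing $a\ge0$,
\begin{equation}\label{cost}
\E\int_0^\infty a\,\ud[W]\le c^2\sum_{m\ge1}\frac{a(T_m)}{k_m}.
\end{equation}
Let $f:E\to[0,1]$ satisfy $\pi(f)<c/64$. Suppose that, for all large $m$, each win in round $m$ contributes at least $w_m/8$ to $Y(f)$ at the end of that round. Then, with probability at least $15/16$, $Y_n(f)$ does not converge to $W_\infty\pi(f)$.
\end{lemma}

\begin{proof}
During round $m$, the martingale $W$ moves by at most $k_mw_m=c$, which gives its range. A campaign contributes at most $w_m^2$ to the expected quadratic variation, so the round contributes at most $c^2/k_m$. This proves \eqref{cost}, and also $\E[W]_\infty\le c^2$. By Doob's inequality, all rounds are played with probability at least $1-16c^2=15/16$.

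The number of wins in a round that is played dominates a binomial variable with parameters $k_m$ and $1/3$. By Chebyshev's inequality it is below $k_m/4$ with probability at most $32/k_m$, which is summable. Hence, a.s.\ when all rounds are played,
$$\limsup_{n\to\infty}Y_n(f)\ge c/32>2\pi(f)\ge W_\infty\pi(f).\qedhere$$
\end{proof}

In the constructions below, $T_m$ depends only on $k_1,\dots,k_m$ and tends to infinity with $k_m$. Suppose that, with $k_1,\dots,k_{m-1}$ fixed,
\begin{equation}\label{length}
\kappa(T_m)=O(k_m)\qquad\text{as }k_m\to\infty.
\end{equation}
Given $a=o(\kappa)$, we can then choose the $k_m$ successively so that $a(T_m)/k_m\le2^{-m}$. This makes \eqref{cost} finite.

\subsection{Proof of parts (1), (2) and (3)}

If (d) holds, the constant $1$ is not insufficient, by Theorem \ref{positive}. For the remaining assertions, consider the decreasing sets $G_j=\{d_j>1/2\}$. From
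$$P_{n+j}(x,\cdot)-\pi=\int\big(P_n(x,\ud y)-\pi(\ud y)\big)\big(P_j(y,\cdot)-\pi\big)$$
we obtain
\begin{equation}\label{halve}
d_{n+j}(x)\le\tfrac12d_n(x)+2P_n(x,G_j)+2\pi(G_j).
\end{equation}
If $\pi(G_j)=0$ for some $j\ge1$, then $d_{n+j}\le d_n/2$ $\pi$-a.e., and (d) holds. Integrating and iterating \eqref{halve} also gives
$$\beta(j^2)\le2^{1-j}+8\pi(G_j).$$
So, under the hypothesis of part (2), $\pi(G_j)\ge j^{-2\alpha'}/16$ for large $j$. In each of the three parts we may therefore assume that $\pi(G_j)>0$ for all $j$.

\step{(i) Mass in $G_j$ returns slowly}
Choose integers $L$ and $u$ with $\pi(g_L)<c/64$ and $\|\nu P_u-\pi\|\le1/4$, and put $f=g_L$. By \eqref{couple}, $d_j\le2g_{j-u}+1/4$ for $j\ge u$. Hence, for integers $0\le v\le j-u-L$,
\begin{equation}\label{slow}
P_vf\ge Q^vg_L\ge g_{j-u}\ge1/8\qquad\text{on }G_j.
\end{equation}

\step{(ii) Time needed to reach $G_j$}
Let $(\xi_n)$ be the chain with kernel $P$ started from $\pi$, and put $q=\pi(G_j)$. Let $t\ge1$ be the least integer with $\beta(t)\le q/8$. The probability $x_i$ that none of $\xi_0,\xi_t,\dots,\xi_{it}$ is in $G_j$ satisfies $x_{i+1}\le(1-q)x_i+\beta(t)$. Thus $x_i\le(1-q)^i+1/8$. With
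$$\ell(j)=1+t\lceil3/q\rceil,$$
the chain visits $G_j$ before time $\ell(j)$ with probability at least $3/4$. The probability is still at least $1/2$ for any initial law within distance $1/4$ of $\pi$. In parts (2) and (3), $\beta$ decays at least polynomially, so
\begin{equation}\label{ell}
\ell(j)\le C\pi(G_j)^{-C}.
\end{equation}

\step{(iii) The rounds}
Define a new sequence of scales by $j_1=L+u+1$ and $j_{i+1}=j_i+\ell(j_i)$. Start from $Y_0=\pi$, with $S_1=0$. Rounds $1,\dots,m-1$ have finitely many possible outcomes. We can therefore choose $S_m\ge T_{m-1}$ so that $\mu=Y_{S_m}/W_{S_m}$ always satisfies $\|\mu-\pi\|\le1/4$. Set $T_m=S_m+j_{k_m+1}$.

At time $S_m$, set aside $k_m$ portions of $Y_{S_m}$, each equal to $w_m\mu$, and label them $1,\dots,k_m$. This is possible because their total mass is $c<W_{S_m}$. The portions, the remainder and any prizes all evolve under the semigroup, and $Y$ is their sum.

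Play the campaigns in the order $i=k_m,k_m-1,\dots,1$. Campaign $i$ has at most $\ell(j_i)$ bets. Each stakes the restriction to $G_{j_i}$ of what is left of portion $i$. The planned stakes have total mass $w_m$ times the probability of visiting $G_{j_i}$ before time $\ell(j_i)$, from an initial law of the form $\mu P_v$. By (ii) this total lies in $[w_m/2,w_m]$, as required.

A prize won in campaign $i$ is carried by $G_{j_i}$ at the time of the bet, and it is not staked again during the round. The round ends at most
$$1+\sum_{i'<i}\ell(j_{i'})=j_i-u-L$$
time units after that bet is placed. By \eqref{slow}, the prize then contributes at least $w_m/8$ to $Y(f)$. Lemma \ref{scheme}, with $k_m=2^m$ and $a=1$, proves part (1).

In part (2), \eqref{ell} gives $j_{i+1}\le Cj_i^C$, so $\log\log j_{k+1}=O(k)$. In part (3) it gives $j_{i+1}\le\exp(\e^{Cj_i})$, so $\log^*j_{k+1}=O(k)$. Since $S_m$ does not depend on $k_m$, \eqref{length} holds with the respective weights. This proves parts (2) and (3).

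\subsection{Proof of part (4)}

Here the spine is built together with the noise, and the stakes are drawn from the whole population.

\step{(i) The spine}
Let $E=\{0,1,2,\dots\}$. Divide $E\setminus\{0\}$ into consecutive blocks $I_m$ of size $k_m$, and let $i_m=\max I_m$. Put $j_1=8$ and, for $i\in I_m$,
$$\ell_i=2^{m+5}j_i,\qquad j_{i+1}=4\ell_i,\qquad q_i=\frac1{k_m\ell_i}.$$
The spine jumps from $0$ to $i$ at rate $q_i$, and from $i$ to $0$ at rate $1/j_i$. Since $\sum_iq_ij_i=1/32$, all holding rates are at most $1$. The chain is irreducible, positive recurrent and reversible, with $\pi(i)=\pi(0)q_ij_i$.

\step{(ii) The rounds}
Start from $Y_0=\delta_0$. Put $S_1=1$ and $T_m=S_{m+1}=S_m+mj_{i_m+1}$. Since $\log j_{i_m+1}\le\log8+i_m(m+7)\log2$, condition \eqref{length} holds with $\kappa(t)=\log(\e+t)$. Choose $(k_m)$ so that \eqref{cost} is finite for the given $a$.

In round $m$, play one campaign for each $i\in I_m$, in decreasing order of $i$. It has at most $\ell_i$ bets, each with stake $cq_i\delta_i$, so the planned stakes have total mass $w_m$. The round lasts at most $j_{i_m+1}/3$, which leaves a pause of at least $mj_{i_m}$ before the next one.

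\step{(iii) The stakes are available}
We show by induction that $Y_n(i)\ge cq_i$ for all $n,i\ge1$. Suppose that the bets at times up to $n$ can be placed. Then $W\in[1/2,2]$ up to time $n+1$. The probability that the spine jumps from $0$ to $i$ during a unit interval is at most $q_i$. Hence, for $k\le n$,
$$Y_{k+1}(i)\le\e^{-1/j_i}Y_k^+(i)+2q_i.$$
Iterate this, using $(1-\e^{-1/j})^{-1}\le2j$. It follows that $Y_n(i)$ is at most $4q_ij_i$ plus any prize won at $i$, discounted at rate $1/j_i$.

The prizes of the latest round to have begun add up to at most $c$. Because of the pauses, the discounted prizes of an earlier round $m$ add up to at most $c\e^{-m}$. Therefore
$$\sum_{i\ge1}Y_n(i)\le\frac18+2c=\frac14,\qquad Y_n^+(0)=Y_n(0)\ge\frac14.$$
Considering paths with exactly one jump gives $P_1(0,i)\ge q_i/\e$. So $Y_{n+1}(i)\ge q_i/(4\e)\ge cq_i$, and the induction is complete.

\step{(iv) Failure of convergence}
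After a winning bet at $i$ is placed, the round ends within time
$$1+\sum_{i'<i}\ell_{i'}\le1+j_i/3\le j_i/2.$$
No further stake is taken from $i$. So at the end of the round, $Y(i)\ge\e^{-1/2}w_m>w_m/8$. Lemma \ref{scheme} applies with $f=\Ind_{\{i>L\}}$, where $L$ is so large that $\pi(f)<c/64$. This completes the proof of Theorem \ref{sharp}.\hfill$\square$

\end{document}
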